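\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ass}[prop]{Setting}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Total monodromy of O'Grady's sixfolds]{Total monodromy and a precise Torelli theorem for O'Grady's sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
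We prove that the isomorphisms between two hyperk\"ahler manifolds of $OG6$ type are in bijection with the isomorphisms of their integral cohomology rings, modulo torsion, which respect the Hodge structures and the K\"ahler cones. To do so we show that the monodromy group is maximal on the whole cohomology. The same statements hold for $OG10$ type and fail for generalized Kummer type. As applications, we obtain a Torelli theorem for families and we describe the action of homotopy equivalences on cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A hyperk\"ahler manifold is of $OG6$ type if it is deformation equivalent to the sixfold that O'Grady \cite{OG6} constructed by resolving an Albanese fibre of a singular moduli space of sheaves on an abelian surface. Its odd Betti numbers vanish and the even ones are $1,8,199,1504,199,8,1$, see \cite{MRS}. Throughout, $H^*(X)$ denotes the integral cohomology of $X$ modulo torsion.

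Mongardi and Rapagnetta \cite[Theorems 1.1 and 1.4]{MR} proved that the monodromy group of such a manifold in degree two is the whole group $O^+(H^2(X))$ of isometries preserving the orientation of the positive cone. They deduced that the Hodge lattice $H^2(X)$ determines the bimeromorphic class of $X$. Ling \cite{Ling} has since shown that it determines the isomorphism class. For K3 surfaces the Torelli theorem is more precise, since it gives a \emph{bijection} between isomorphisms and Hodge isometries respecting the K\"ahler cones. In degree two this is false for $OG6$ type: the group $\Aut_0(X)$ of automorphisms acting trivially on $H^2(X)$ is $(\ZZ/2)^8$, by Mongardi and Wandel \cite{MW}.

Our main result is that the precise statement holds for the whole cohomology. We need only a part of the ring structure. Call an isomorphism of graded groups $\phi\colon H^*(Y)\to H^*(X)$ \emph{admissible} if it preserves the intersection form and
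$$\phi(zu)=\phi(z)\phi(u)\qquad\text{for all } z\in H^2(Y),\ u\in H^*(Y).$$
For O'Grady's manifolds every isomorphism of graded rings is admissible.

\begin{thm}\label{thm:torelli}
Let $X,Y$ be manifolds of $OG6$ type and let $\phi\colon H^*(Y)\to H^*(X)$ be admissible. Suppose that $\phi$ sends $H^{2,0}(Y)$ to $H^{2,0}(X)$ and some K\"ahler class to a K\"ahler class. Then there is a unique isomorphism $f\colon X\to Y$ such that $f^*=\phi$ in all degrees.
\end{thm}

The theorem fails with rational coefficients, and it fails if either condition in the definition of admissibility is dropped (Remark \ref{oss:sharp}). We also prove it for $OG10$ type. It does not hold for all hyperk\"ahler manifolds: for generalized Kummer type of dimension $2n\geq4$ we construct a group $(\ZZ/(n+1))^\times$ of ring automorphisms which are trivial on $H^2$, and of which only the identity comes from an automorphism.

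We give two applications. The first is a Torelli theorem for families, whose analogue in degree two is false.

\begin{cor}\label{cor:families}
Let $p\colon\mathcal X\to T$ and $p'\colon\mathcal Y\to T$ be smooth proper families of manifolds of $OG6$ type over a reduced analytic space. Let $\Phi\colon R^*p'_*\ZZ\to R^*p_*\ZZ$ be an isomorphism of local systems modulo torsion, whose stalks satisfy the hypotheses of Theorem \ref{thm:torelli}. Then $\Phi$ is induced by a unique isomorphism $\mathcal X\to\mathcal Y$ over $T$.
\end{cor}

The second is topological. Let $\iota$ be the ring automorphism acting as $(-1)^k$ on $H^{2k}$.

\begin{cor}\label{cor:homotopy}
A homotopy equivalence between manifolds of $OG6$ type acts on $H^*$ as a parallel transport operator, possibly composed with $\iota$. In particular it preserves the Chern classes modulo torsion.
\end{cor}

These results rest on the computation of the total monodromy group $\Mon(X)\subset GL(H^*(X))$, which extends the maximality theorem of \cite{MR} to all degrees. Let $\mathcal A(X)$ be the group of admissible automorphisms of $H^*(X)$, and let $\mathcal A^+(X)$ be the subgroup acting on $H^2(X)$ through $O^+(H^2(X))$.

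\begin{thm}\label{thm:mon}
Let $X$ be a manifold of $OG6$ type. Then $\Mon(X)=\mathcal A^+(X)$, and the sequence
$$1\to\Aut_0(X)\to\mathcal A^+(X)\to O^+(H^2(X))\to1$$
is exact. In particular every admissible automorphism is multiplicative, and the group of graded ring automorphisms of $H^*(X)$ is $\Mon(X)\times\langle\iota\rangle$.
\end{thm}

Surjectivity on the right is the theorem of Mongardi and Rapagnetta, which we use. The new point is the kernel. By the decomposition of Green, Kim, Laza and Robles \cite{GKLR}, it is a subgroup of $\{\pm1\}\times O(135)\times O(240)$, and we must show that exactly $256$ elements of this compact group preserve the integral lattice. We do so without computing the lattice. The intersection numbers of a lagrangian $\PP^3$ with $256$ lagrangian quadrics define a function on $\Aut_0(X)$. Its sum equals the sum of its squares, so it takes only the values $0$ and $1$, and this remains true after applying an admissible automorphism. The factor $O(135)$ is then controlled by the geometry of a quadric over $\FF_2$. The factor $O(240)$ is controlled by the quadrics alone, and the sign by real subtori of the singular locus of O'Grady's moduli space.

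The closest earlier work concerns Beauville's examples. For $K3^{[n]}$ type, Markman \cite{Mar10} constrained monodromy operators by showing that rational splittings of the cohomology are not integral, and we follow this principle. For generalized Kummer type, Oguiso \cite{Ogu} proved that automorphisms act faithfully on cohomology, Hassett and Tschinkel \cite{HT} studied the classes of lagrangian planes and their translates, and Markman \cite{Mar23} described the monodromy by a spin representation. The group $\Gamma$ of Section \ref{sec:sing} is modelled on this representation. The restriction of $H^2$ to the singular locus, which we use there, is also used by Floccari and Fu \cite{FF}.

Section \ref{sec:prelim} collects known facts and reduces the theorems to the computation of the kernel. In Section \ref{sec:lagr} we construct the lagrangian classes. In Section \ref{sec:sing} we study the monodromy of the singular locus and find the characters of $\Aut_0(X)$ that occur in cohomology. Section \ref{sec:total} proves Theorems \ref{thm:torelli} and \ref{thm:mon}. Section \ref{sec:other} treats $OG10$ and generalized Kummer type, and Section \ref{sec:appl} contains the applications.

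\section{Preliminaries}\label{sec:prelim}

In this section $X$ and $Y$ are both of $OG6$ type or both of $OG10$ type, of dimension $2n$.

\subsection{The LLV decomposition: notation and basic results}
We write $(z,z')$ for the Beauville--Bogomolov form, $\fq\in\Sym^2H^2(X,\QQ)$ for the dual form, and $u\cdot u'=\int_Xuu'$. The Fujiki relations are
\begin{equation}\label{eq:fujiki}
\int z_1\cdots z_{2n}=c_X\sum\prod(z_i,z_j),\qquad
\int\fq z_1\cdots z_{2n-2}=c_X(b_2+2n-2)\sum\prod(z_i,z_j),
\end{equation}
where the sums run over the partitions of the indices into pairs. Here $(c_X,b_2)=(4,8)$ for $OG6$ and $(1,24)$ for $OG10$, by \cite{Rap07,Rap08}.

Since $n$ is odd, an admissible isomorphism is an isometry on $H^2$. A graded ring isomorphism multiplies $\int$ and the Beauville--Bogomolov form by the same sign. The signature $(3,b_2-3)$ forces this sign to be $+$, so ring isomorphisms are admissible.

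The LLV algebra $\mathfrak g\cong\mathfrak{so}(4,b_2-2)$ is generated by the Lefschetz operators $L_z$ and their duals, acting on $H^*(X,\RR)$, see \cite{LL,Ver96}. It preserves the intersection form twisted by $\iota$. The Hodge decomposition is induced by an element of its subalgebra $\mathfrak{so}(H^2(X,\RR))$. The standard representation is
$$V=\RR v_-\oplus H^2(X,\RR)\oplus\RR v_+,\qquad L_zv_-=z,\quad L_zz'=(z,z')v_+,\quad L_zv_+=0.$$
The subalgebra $\mathsf S$ generated by $H^2(X,\RR)$ is an irreducible submodule, equal to $\Sym^kH^2(X,\RR)$ in degree $2k\leq 2n$.

\begin{thm}[{\cite[Theorem 1.2]{GKLR}}]\label{thm:llv}
The decomposition of $H^*(X,\RR)$ into absolutely irreducible $\mathfrak g$-modules is
$$\mathsf S\oplus\Lambda^3V\oplus V^{\oplus135}\oplus\RR^{\oplus240}\quad\text{for }OG6,\qquad \mathsf S\oplus V_{(2,2)}\quad\text{for }OG10.$$
\end{thm}

The isotypic components are mutually orthogonal. An admissible automorphism normalizes $\mathfrak g$, so it preserves each of them, as the irreducible modules involved have different dimensions.

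For $OG6$ type, let $E\subset H^4(X,\RR)$ be the degree four part of $V^{\oplus135}$, and let $W\subset H^6(X,\RR)$ be the trivial component. Thus $\dim E=135$ and $\dim W=240$. There is a symmetric form on $E$ such that
$$(za)\cdot(z'a')=(z,z')\langle a,a'\rangle\qquad(a,a'\in E).$$
The classes in $E$ and $W$ are primitive of types $(2,2)$ and $(3,3)$. By the Hodge--Riemann relations, $\langle\,,\rangle$ is positive definite and the intersection form is negative definite on $W$.

Let $N=N(X)$ be the kernel of $\mathcal A(X)\to O(H^2(X))$. An element of $N$ commutes with $\mathfrak g$ and is the identity on $\mathsf S$. For $OG6$ type it is therefore determined by a sign on $\Lambda^3V$ and by isometries of $E$ and $W$.

\subsection{Monodromy: definitions and facts}
A parallel transport operator $H^*(Y)\to H^*(X)$ is a composition of isomorphisms obtained by following paths in smooth proper families of hyperk\"ahler manifolds. It is a graded ring isomorphism and preserves the natural orientation of the positive cone \cite[\S4]{Mar11}. For $X=Y$ these operators form $\Mon(X)$.

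Let $G=G(X)\subset N$ be the image of $\Aut_0(X)$. An automorphism of order $k$ is a monodromy operator of the family $(X\times\mathbb C^*)/\mu_k\to\mathbb C^*/\mu_k$, so $G\subset\Mon(X)$. We use the following results.
\begin{itemize}
\item[(a)] $\Mon(X)$ surjects onto $O^+(H^2(X))$, by \cite[Theorem 1.4]{MR} and \cite{Ono}.
\item[(b)] $\Aut_0(X)$ is $(\ZZ/2)^8$ for $OG6$ type and trivial for $OG10$ type \cite{MW}. These groups form a local system in families \cite[Theorem 2.1]{HT}. In particular $\Mon(X)$ normalizes $G$.
\item[(c)] If a parallel transport operator is a Hodge isometry on $H^2$ and sends a K\"ahler class to a K\"ahler class, then it agrees on $H^2$ with $f^*$ for some isomorphism $f$. This is Markman's form \cite[Theorem 1.3]{Mar11} of Verbitsky's Global Torelli theorem \cite{Ver13}.
\end{itemize}

\begin{lem}\label{lem:reduction}
Suppose that $\Aut_0(X)\to N(X)$ is bijective for one manifold $X$. Then Theorems \ref{thm:torelli} and \ref{thm:mon} hold for its deformation type.
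\end{lem}
\begin{proof}
By (b) the hypothesis holds for all manifolds of that type. Then $N=G\subset\Mon(X)$, and (a) gives the exact sequence and the equality $\Mon(X)=\mathcal A^+(X)$. The central element $\iota$ reverses the orientation of the positive cone, so $\mathcal A(X)=\Mon(X)\times\langle\iota\rangle$.

Let $\phi$ be as in Theorem \ref{thm:torelli}. It preserves the orientations of the positive cones. Its composition with a parallel transport operator $H^*(X)\to H^*(Y)$ thus lies in $\mathcal A^+(X)$, so $\phi$ is a parallel transport operator. By (c), it differs from some $f^*$ by an element of $N(X)$. This element comes from a unique element of $\Aut_0(X)$, which gives existence and uniqueness.
\end{proof}

\section{Classes of lagrangian threefolds}\label{sec:lagr}

Until Section \ref{sec:other}, $X$ is of $OG6$ type. For $\rho\in H^2(X)$ with $(\rho,\rho)=-2$, set
$$c(\rho):=\tfrac1{48}(2\rho^3+\rho\fq),\qquad \mathcal L_\rho:=\RR c(\rho)\oplus\rho E\oplus W\subset H^6(X,\RR).$$
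Part (3) of the next lemma is similar to known restrictions on the classes of atomic objects \cite{Bec}.

\begin{lem}\label{lem:lagr}
\begin{enumerate}
\item We have $c(\rho)\cdot z^3=(\rho,z)^3$ for all $z\in H^2(X,\RR)$.
\item If $t=(\rho,\rho')$, the intersection of classes in $\mathcal L_\rho$ and $\mathcal L_{\rho'}$ is
\begin{equation}\label{eq:pairing}
(kc(\rho)+\rho a+w)\cdot(k'c(\rho')+\rho'a'+w')=kk'\,\frac{t^3-t}{24}+t\langle a,a'\rangle+w\cdot w'.
\end{equation}
In particular $c(\rho)^2=-1/4$, and $\mathcal L_\rho$ is negative definite.
\item If $u\in H^6(X,\RR)$ and $zu=0$ for all $z\in\rho^\perp$, then $u\in\mathcal L_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:fujiki}, $\rho^3\cdot z^3=24(\rho,z)^3-72(\rho,z)(z,z)$ and $\rho\fq\cdot z^3=144(\rho,z)(z,z)$. This proves (1). Polarizing (1) gives $c(\rho)\cdot c(\rho')=(2t^3-2t)/48$, hence (2).

In (3), each isotypic component of $u$ is killed by $\rho^\perp$. The component in $\mathsf S$ is a multiple of $c(\rho)$ by (1), and the component in $V^{\oplus135}$ lies in $\rho E$. Write the component in $\Lambda^3V$ as $\eta+y\wedge v_-\wedge v_+$, with $\eta\in\Lambda^3H^2$ and $y\in H^2$. Then $i_z\eta+y\wedge z=0$ for $z\in\rho^\perp$, where $i_z$ denotes contraction. Contracting again gives $(z,z)y=(z,y)z$ for all such $z$, so $y=0$. Hence $\eta$ is killed by contraction with a hyperplane, and $\eta=0$.
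\end{proof}

Let $\widehat G$ be the character group of $G$, written additively. For a class $u$ and $\chi\in\widehat G$, let $u_\chi$ be the component of $u$ in the $\chi$-eigenspace $H_\chi\subset H^*(X,\RR)$. Distinct eigenspaces are orthogonal. Suppose that the $G$-orbit of $u$ consists of $k$ mutually orthogonal classes of square $-4$, and let $J\subset\widehat G$ be the annihilator of the stabilizer of $u$. From $u_\chi=|G|^{-1}\sum_s\chi(s)su$ we get
\begin{equation}\label{eq:norms}
u_\chi^2=-4/k\quad(\chi\in J),\qquad u_\chi=0\quad(\chi\notin J).
\end{equation}

We now fix the manifold on which we work.

\begin{ass}\label{set}
Let $A=C_1\times C_2$ be a product of elliptic curves whose classes $e,f$ generate $NS(A)$, polarized by $de+f$ with $d>5$. Let $K$ be the moduli space of semistable sheaves with Mukai vector $(2,0,-2)$, trivial determinant, and $c_2$ summing to $0\in A$. Let $\pi\colon X\to K$ be its symplectic resolution. We recall the following from \cite{LS}, \cite[\S2]{MRS} and \cite[\S\S4--5]{MR}.

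The singular locus of $K$ is $\Sigma=B/\pm1$, where $B=A\times\widehat A$ and $(p,L)$ corresponds to $(I_p\otimes L)\oplus(I_{-p}\otimes L^{-1})$. The exceptional divisor $D$ has class $2\epsilon$. It is a $\PP^1$-bundle over $\Sigma^\circ:=(B\setminus B[2])/\pm1$, and $\epsilon$ has degree $-1$ on its fibres. The fibre $Q_s$ of $\pi$ over $s\in B[2]$ is the lagrangian Grassmannian $LG(2,4)$, a smooth quadric. Near $Q_s$, the manifold $X$ is the total space of $\Sym^2\mathcal U$, where $\mathcal U$ is the tautological bundle, and $D$ is the zero locus of the determinant.

The Mukai--Donaldson--Le Potier isometry $H^2(K)=(1,0,-1)^\perp$ gives an orthogonal decomposition
$$H^2(X)=H^2(K)\oplus\ZZ\epsilon=H^2(A)\oplus\ZZ\zeta\oplus\ZZ\epsilon,$$
where $\zeta:=-(1,0,1)$ and $(\zeta,\zeta)=(\epsilon,\epsilon)=-2$. We normalize its sign as follows. For a family $\mathcal F$ of sheaves in $K$ parametrized by $T$, an algebraic class $z\in H^2(K)$ pulls back to the degree two part of
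\begin{equation}\label{eq:mukai}
p_{T*}(\ch(\mathcal F)\,z^\vee),
\end{equation}
see \cite[Theorem 8.1.5]{HL}.

The group $B[2]$ acts by translation and tensor product. It acts on $\Sigma$ by translations, and it is $\Aut_0(X)$ by \cite{MW}.

Finally, let $x_1,x_2$ and $x_3,x_4$ be oriented bases of $H^1(C_1)$ and $H^1(C_2)$, so that $e=x_3x_4$ and $f=x_1x_2$. Let $y_1,\dots,y_4$ be the dual basis of $H^1(\widehat A)$, so that the Poincar\'e bundle has class $\fp=\sum x_iy_i$.
\end{ass}

\begin{lem}\label{lem:Q}
The class $Q:=[Q_0]$ lies in $\frac14c(\epsilon)+\epsilon E+W$. Its orbit under $B[2]$ consists of $256$ mutually orthogonal classes of square $-4$.
\end{lem}
\begin{proof}
The bundle $\mathcal O(D)$ restricts to $(\det\mathcal U)^2=\mathcal O(-2)$ on $Q_0$, and $H^2(K)$ restricts to zero. So $z\in H^2(X)$ restricts to $\frac12(z,\epsilon)$ times the hyperplane class, and $Q\cdot z^3=\frac14(z,\epsilon)^3$. Now apply Lemma \ref{lem:lagr}. The $Q_s$ are disjoint and lagrangian, so each has self-intersection $-\chi_{top}(Q_s)=-4$.
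\end{proof}

In particular $\Aut_0(X)$ acts faithfully. We identify $G=B[2]$ and $\widehat G=H^1(B,\FF_2)$.

\begin{lem}\label{lem:P}
Let $\alpha:=x_3x_4-x_1x_2$. There is an integral class $P\in c(\alpha)+\alpha E+W$, orthogonal to all $[Q_s]$, whose $G$-orbit consists of $16$ mutually orthogonal classes of square $-4$. The annihilator of its stabilizer is
$$J_P=\langle y_1+x_2,\ y_2+x_1,\ x_3+y_4,\ x_4+y_3\rangle.$$
\end{lem}
\begin{proof}
For $p=(p_1,p_2)\in A$, let $M_p=\mathcal O(C_1\times\{p_2\}-\{p_1\}\times C_2)$. The nontrivial extensions $0\to M_p\to F\to M_p^{-1}\to0$ are stable and form a copy $\PP_p$ of $\PP^3$ in the moduli space, by \cite[Proposition 4.4 and Corollary 4.6]{MR}. Since $c_2(F)=2[p]$, this copy lies in $K$ exactly when $p\in A[2]$. It then lies in the smooth locus, so we regard it as a submanifold of $X$ disjoint from $D$. It is lagrangian, hence of self-intersection $-4$.

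The $\PP_p$ are disjoint, because $M_p$ has no nonzero map to $M_{p'}^{\pm1}$ for $p'\neq p$. The group $G$ permutes them transitively. The stabilizer is the graph of the isomorphism $A[2]\to\widehat A[2]$ given by the principal polarizations of $C_1$ and $C_2$, and its annihilator is $J_P$.

The universal extension on $A\times\PP_0$ has subsheaf $M_0\boxtimes\mathcal O(1)$ and quotient $M_0^{-1}\boxtimes\mathcal O$. By \eqref{eq:mukai}, an algebraic class $z$ restricts to $\pm(z,\alpha)$ times the hyperplane class, with a sign independent of $z$. This also holds for transcendental $z$, as both sides vanish. By Lemma \ref{lem:lagr} we can take $P=\pm[\PP_0]$.
\end{proof}

\begin{oss}
The number of these projective spaces is given as $256$ in \cite[Remark 4.7]{MR}, where it is not used. The number $16$ found above is the largest that Lemma \ref{lem:lagr} allows: the average of $k$ such classes has square $-4/k\leq c(\alpha)^2=-1/4$.
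\end{oss}

\section{Monodromy of the singular locus}\label{sec:sing}

In this section we construct monodromy operators whose action on $\widehat G$ is explicit. We then determine $E$ and $W$ as representations of $G$.

\subsection{Monodromy of the abelian fourfold}
Define $\theta\colon H^2(K)\to H^2(B)$ by
$$\theta(\zeta)=\fp,\qquad\theta(x_ix_j)=x_ix_j+y_ky_l\quad\text{for }(i,j,k,l)\text{ an even permutation.}$$

\begin{lem}\label{lem:theta}
The pull-back along $B\to\Sigma\subset K$ is $2\theta$.
\end{lem}
\begin{proof}
The family $I_p\otimes L$ on $A\times B$ has Chern character $(1-[\Delta])\exp(\fp')$. Here $\Delta\subset A\times A$ is the diagonal and $\fp'$ is the Poincar\'e class on the first and last factors. For this family, the degree two part of \eqref{eq:mukai} is $\xi-p_{B*}(\xi\fp'^2/2)=\theta(\xi)$ when $z=\xi\in H^2(A)$, and it is $\fp$ when $z=\zeta$. The family $I_{-p}\otimes L^{-1}$ gives the same classes. This proves the lemma for $\zeta$, $e$ and $f$.

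Both maps are flat in families of polarized abelian surfaces \cite[\S3.2]{PR}. The images of $e$ and $f$ under the monodromy of such families span $H^2(A,\QQ)$, by \cite[Corollary 3.4 and Proposition 4.3]{MR}. The lemma follows.
\end{proof}

Let $SL_4(\ZZ)$ act on the $x_i$ in the standard way and dually on the $y_i$. Let $h$ be the automorphism of $H^1(B)$ which fixes $x_1,x_2,y_3,y_4$ and sends
$$y_1\mapsto y_1+x_2,\qquad y_2\mapsto y_2-x_1,\qquad x_3\mapsto x_3-y_4,\qquad x_4\mapsto x_4+y_3.$$
Let $\Gamma\subset GL(H^1(B))$ be the group generated by $SL_4(\ZZ)$ and $h$.

For each $g\in\Gamma$ there is $\bar g\in O^+(H^2(K))$ with $\Lambda^2g\circ\theta=\theta\circ\bar g$. For $g\in SL_4(\ZZ)$, it acts as $\Lambda^2g$ on $H^2(A)$ and fixes $\zeta$. For $h$, substitution shows that $\bar h$ is the Eichler transvection
\begin{equation}\label{eq:hbar}
\zeta\mapsto\zeta+2x_1x_2,\qquad x_3x_4\mapsto x_3x_4+\zeta+x_1x_2,
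\end{equation}
which fixes the other five classes $x_ix_j$.

\begin{prop}\label{prop:mg}
For every $g\in\Gamma$ there is $m_g\in\Mon(X)$, induced by locally trivial deformations of $K$, with the following properties. It fixes $\epsilon$ and acts as $\bar g$ on $H^2(K)$. The corresponding monodromy on $H^2(\Sigma,\RR)=H^2(B,\RR)$ is $\Lambda^2g$. Moreover $m_g(H_\chi)=H_{g\chi}$ for all $\chi\in\widehat G$.
\end{prop}
\begin{proof}
By \cite[Proposition 4.2]{MR}, every element of $O^+(H^2(K))$ is obtained by parallel transport along locally trivial families of projective varieties. Apply this to $\bar g$. Blowing up the singular loci gives $m_g$, as in \cite[Proposition 5.1]{MR}.

By Thom's isotopy lemma, the parallel transport is induced by a homeomorphism of $K$ preserving $\Sigma$ and $\Sigma^\circ$. The subgroup $H_1(B)$ of $\pi_1(\Sigma^\circ)=H_1(B)\rtimes\{\pm1\}$ is characteristic. So the homeomorphism of $\Sigma$ lifts to a homeomorphism $\psi$ of $B$ commuting with $-1$, and $m_g[Q_s]=[Q_{\psi^{-1}(s)}]$.

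By Lemma \ref{lem:theta}, the automorphism $g^{-1}\psi^*$ of $H^1(B)$ fixes every form in the image of $\theta$. It therefore preserves the supports $\langle x_i,x_j,y_k,y_l\rangle$ of the forms $\theta(x_ix_j)$. Intersecting these, we see that it is diagonal. As it fixes all $x_ix_j$ and $x_iy_i$, it is $\pm1$. Thus $\psi^*=\pm g$.

A lift $\widetilde\psi$ to $H_1(B,\RR)$ satisfies $\widetilde\psi(v+l)=\widetilde\psi(v)+\psi_*l$ for integral $l$, and $\widetilde\psi(-v)=l_0-\widetilde\psi(v)$ for a fixed integral $l_0$. Hence $\widetilde\psi(l/2)=(l_0+\psi_*l)/2$. So $\psi$ is affine on $B[2]$, with linear part $\psi_*$, and it follows that $m_gQ_\chi=\pm Q_{g\chi}$. These classes are nonzero by \eqref{eq:norms}. Since $m_g$ normalizes $G$, it permutes the eigenspaces, and so $m_g(H_\chi)=H_{g\chi}$.
\end{proof}

\subsection{A quadric over $\FF_2$}
Write $\widehat G=U\oplus U^\vee$, where $U$ is spanned by the $x_i$ and $U^\vee$ by the $y_i$. The group $\Gamma$ preserves the quadratic form $q(x+y)=y(x)$. Let $Z=\{q=0\}$ and $Z^*=Z\setminus\{0\}$. For a two-dimensional subspace $\Pi\subset U$, which we call a plane, set
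$$J_\Pi:=\Pi\oplus\Pi^\perp\subset Z.$$
Let $\Pi_0=\langle x_1,x_2\rangle$ and $\Pi_1=\langle x_3,x_4\rangle$. On $\widehat G$ the element $h$ is an involution which fixes $J_{\Pi_0}$ pointwise, and $hJ_P=J_{\Pi_1}$.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item The nonzero orbits of $\Gamma$ on $\widehat G$ are $Z^*$ and $\widehat G\setminus Z$, of cardinalities $135$ and $120$.
\item For every $\chi\in Z\setminus J_{\Pi_0}$ there is $g\in\Gamma$ with $gJ_{\Pi_0}=J_{\Pi_0}$ and $\chi\in gJ_{\Pi_1}$.
\item Let $x\in U$ and $y\in U^\vee$ be nonzero, with $y(x)=0$. Then $\langle x\rangle$, $\langle y\rangle$ and $\langle x,y\rangle$ are intersections of subspaces $J_\Pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $SL_4(\FF_2)$ is transitive on the $120$ vectors outside $Z$. Its orbits on $Z^*$ are $U\setminus\{0\}$, $U^\vee\setminus\{0\}$ and the remaining $105$ vectors. The element $h$ sends $x_3$ and $y_1$ into the last orbit.

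(2) Write $\chi=x+y$. Suppose first that $x\notin\Pi_0\setminus\{0\}$ and $y\notin\Pi_0^\perp\setminus\{0\}$. Then there is a complement $\Pi$ of $\Pi_0$ with $x\in\Pi\subset\ker y$. We take $g\in SL_4(\ZZ)$ sending $(\Pi_0,\Pi_1)$ to $(\Pi_0,\Pi)$.

If $x\in\Pi_0\setminus\{0\}$, then $y\notin\Pi_0^\perp$ and $x$ is the only nonzero vector of $\Pi_0$ killed by $y$. The formula for $h$ gives $h\chi=y$. Similarly, if $y\in\Pi_0^\perp\setminus\{0\}$, then $h\chi=x\notin\Pi_0$. In both cases $h\chi$ falls under the first case.

(3) Intersect over the planes with $x\in\Pi$, with $\Pi\subset\ker y$, and with $x\in\Pi\subset\ker y$, respectively.
\end{proof}

\begin{prop}\label{prop:char}
We have $E=\bigoplus_{\chi\in Z^*}E_\chi$ with $\dim E_\chi=1$. No character of $Z^*$ occurs in $W$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:mg}, the multiplicities of a character in $E$ and in $W$ are constant on $\Gamma$-orbits. For $\chi\neq0$, the class $Q_\chi$ is a nonzero element of $\epsilon E_\chi\oplus W_\chi$. So every nonzero character occurs in $E\oplus W$.

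Suppose that the characters of $Z^*$ do not occur in $E$. Then they occur in $W$, with multiplicity one because $2\cdot135>240$. For $0\neq\chi\in J_P\subset Z$, the classes $P_\chi$ and $Q_\chi$ are then nonzero vectors of the negative definite line $W_\chi$. But they are orthogonal by Lemma \ref{lem:P}, a contradiction.

So the $135$ characters of $Z^*$ fill $E$. The $120$ characters outside $Z$ then occur in $W$. As $120+135>240$, those of $Z^*$ do not.
\end{proof}

For a subspace $J\subset Z$, set $E_J:=\bigoplus_{0\neq\chi\in J}E_\chi$. The next corollary lists the integral classes that we need.

\begin{cor}\label{cor:classes}
\begin{enumerate}
\item The component of $Q$ in $W$ is $\sum_{\chi\notin Z}Q_\chi$.
\item There is a class $Q'=\frac14c(-\zeta)-\zeta b+w'$ in the $\Mon(X)$-orbit of $Q$, with $b\in E$, $\langle b_\chi,b_\chi\rangle=1/128$ for all $\chi\in Z^*$, and $w'=\sum_{\chi\notin Z}Q'_\chi\in W$.
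\item For every plane $\Pi$ there is an integral class $P_\Pi=c(\alpha_\Pi)+\alpha_\Pi a_\Pi$, with $\alpha_\Pi\in\zeta+H^2(A)$ and $a_\Pi\in E_{J_\Pi}$. Each of the $15$ components of $a_\Pi$ has square $1/8$. We can take $\alpha_{\Pi_0}=\zeta+x_1x_2$ and $\alpha_{\Pi_1}=\zeta+x_3x_4$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:norms}, the $G$-invariant parts of $Q$ and $P$ have squares $-1/64$ and $-1/4$. These are the squares of $\frac14c(\epsilon)$ and $c(\alpha)$. By definiteness, the invariant parts equal these two classes. With Proposition \ref{prop:char}, this proves (1) and shows that $P$ has no component in $W$.

The reflection in $\zeta+\epsilon$ lies in $O^+(H^2(X))$ and sends $\epsilon$ to $-\zeta$. Let $Q'$ be the image of $Q$ under a lift of it to $\Mon(X)$. Its $G$-orbit again consists of $256$ orthogonal classes of square $-4$. So (2) follows in the same way, using \eqref{eq:pairing} and \eqref{eq:norms}.

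By \eqref{eq:hbar}, $\bar h\alpha=\zeta+x_3x_4$. For (3), take $P_\Pi=m_gm_hP$, where $g\in SL_4(\ZZ)$ sends $\Pi_1$ to $\Pi$. For $\Pi_1$ and $\Pi_0$ we choose the identity and the permutation $(13)(24)$.
\end{proof}

\section{Total monodromy and the precise Torelli theorem}\label{sec:total}

We keep Setting \ref{set} and prove that $N=G$. We treat $E$, $W$ and $\Lambda^3V$ in turn. We use repeatedly that $N$ contains $G$ and is normalized by $\Mon(X)$.

\begin{prop}\label{prop:E}
Every $\gamma\in N$ agrees on $E$ with an element of $G$.
\end{prop}
\begin{proof}
We split the proof into three steps.

\emph{Step 1: characteristic functions.} For $a\in E$, define a function on $G$ by
$$F_a(s):=\tfrac1{16}+2\langle a,sb\rangle=\tfrac1{16}+2\sum_{\chi\in Z^*}\chi(s)\langle a,b_\chi\rangle.$$
The $b_\chi$ form an orthogonal basis of $E$ with squares $1/128$. So $F_a$ determines $a$, and orthogonality of characters gives
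\begin{equation}\label{eq:parseval}
\sum_sF_a(s)=16,\qquad\sum_sF_a(s)F_{a'}(s)=1+8\langle a,a'\rangle.
\end{equation}
Take $a=\gamma a_\Pi$. Since $(\alpha_\Pi,-\zeta)=2$, formula \eqref{eq:pairing} gives
$$F_a(s)=\gamma P_\Pi\cdot sQ'\in\ZZ.$$
As $\langle a,a\rangle=15/8$, we have $\sum F_a(s)^2=16=\sum F_a(s)$. Every integer $k$ satisfies $k^2\geq k$, with equality only for $k=0,1$. Hence $F_{\gamma a_\Pi}$ is the characteristic function of a set $S(\gamma,\Pi)\subset G$ with $16$ elements.

Let $I_\Pi\subset G$ be the annihilator of $J_\Pi$, a group of order $16$. If $\gamma a_\Pi\in E_{J_\Pi}$, then $S(\gamma,\Pi)$ is invariant under $I_\Pi$, so it is a coset of $I_\Pi$. In particular this holds for $\gamma=1$.

\emph{Step 2: $\gamma$ preserves every $E_{J_\Pi}$.} Write $a_i=a_{\Pi_i}$. Since $(\alpha_{\Pi_0},\alpha_{\Pi_1})=-1$, formula \eqref{eq:pairing} gives
$$\langle\gamma a_0,sa_1\rangle=-\gamma P_{\Pi_0}\cdot sP_{\Pi_1}\in\ZZ\qquad(s\in G).$$
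By \eqref{eq:parseval}, the set $S(\gamma,\Pi_0)$ meets the coset $s+S(1,\Pi_1)$ in $1+8\langle\gamma a_0,sa_1\rangle$ points. This number is odd, so $S(\gamma,\Pi_0)$ meets all $16$ cosets of $I_{\Pi_1}$. It therefore meets each of them once, and $\langle\gamma a_0,sa_1\rangle=0$.

This holds for all $\gamma\in N$ and $s\in G$, and the $G$-orbit of $a_i$ spans $E_{J_{\Pi_i}}$. Thus
$$\gamma E_{J_{\Pi_0}}\perp E_{J_{\Pi_1}}\qquad\text{for all }\gamma\in N.$$
Applying this to $m_g^{-1}\gamma m_g$, we get $\gamma E_{gJ_{\Pi_0}}\perp E_{gJ_{\Pi_1}}$ for all $g\in\Gamma$. By Lemma \ref{lem:finite}(2), $\gamma E_{J_{\Pi_0}}$ is orthogonal to $E_\chi$ for every $\chi\notin J_{\Pi_0}$. So $N$ preserves $E_{J_{\Pi_0}}$. Conjugating by $m_g$ with $g\in SL_4(\ZZ)$, we see that it preserves every $E_{J_\Pi}$.

\emph{Step 3: the signs.} By Lemma \ref{lem:finite}(3), $\gamma$ preserves $E_x$, $E_y$ and $E_x\oplus E_y\oplus E_{x+y}$, for all nonzero $x,y$ with $y(x)=0$. Being orthogonal, it acts on each line $E_\chi$ by a sign $\sigma(\chi)$. Set $\sigma(0)=1$.

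By Steps 1 and 2, $S(\gamma,\Pi)$ is a translate of $S(1,\Pi)$. So $\gamma a_\Pi=sa_\Pi$ for some $s\in G$. All components of $a_\Pi$ are nonzero, so $\sigma$ is multiplicative on $J_\Pi$.

Any two vectors of $U$ lie in a common $J_\Pi$. So do any two vectors of $U^\vee$, and any $x,y$ with $y(x)=0$. Hence $x+y\mapsto\sigma(x)\sigma(y)$ is a character of $\widehat G$ which agrees with $\sigma$ on $Z$. This character is the required element of $G$.
\end{proof}

\begin{prop}\label{prop:W}
If $\gamma\in N$ is the identity on $E$, it is the identity on $W$.
\end{prop}
\begin{proof}
We first show that $\gamma Q=Q$. Set $n(s):=-\gamma Q\cdot sQ\in\ZZ$. The classes $\gamma Q$ and $sQ$ have square $-4$ and lie in the definite space $\mathcal L_\epsilon$, and the $sQ$ are mutually orthogonal. Bessel's inequality gives $\sum n(s)^2\leq16$.

By Corollary \ref{cor:classes}(1), $\gamma$ fixes the class
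$$Q_Z:=\sum_{\chi\in Z}Q_\chi=\frac1{256}\sum_sk(s)\,sQ,\qquad k(s):=\sum_{\chi\in Z}\chi(s).$$
We have $k(0)=136$. For $s\neq0$ we have $k(s)=\frac12\sum_{\chi\in\widehat G}(-1)^{q(\chi)}\chi(s)=\pm8$, because $q$ is nondegenerate of rank $8$. The equality $\gamma Q\cdot Q_Z=Q\cdot Q_Z=-136/64$ now reads
$$68=17n(0)+\sum_{s\neq0}\pm n(s).$$
The last sum is at most $\sum_{s\neq 0}n(s)^2\leq16-n(0)^2$. Hence $(n(0)-4)(n(0)-13)\leq0$, and so $n(0)=4$. Then $(\gamma Q-Q)^2=0$, and $\gamma Q=Q$.

The same applies to the conjugates of $\gamma$, so $\gamma$ fixes the $\Mon(X)$-orbit of $Q$ pointwise. Let $W'\subset W$ be spanned by the $W$-components of the classes in this orbit. It suffices to show that $W'=W$. The space $W'$ is $\Mon(X)$-invariant, so the $120$ characters outside $Z$ occur in it with the same multiplicity $r\geq1$.

Suppose that $r=1$. Then $Q'_\chi=\pm Q_\chi$ for $\chi\notin Z$, as both have square $-1/64$. Since $(\zeta,\epsilon)=0$, formula \eqref{eq:pairing} gives $Q'\cdot sQ=\sum_{\chi\notin Z}\chi(s)\,Q'_\chi\cdot Q_\chi$. Therefore
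$$\sum_s(Q'\cdot sQ)^2=\frac{256\cdot120}{64^2}=\frac{15}2,$$
which is not an integer. So $r\geq2$ and $\dim W'=240$.
\end{proof}

\begin{prop}\label{prop:tau}
The involution $\tau$ of $H^*(X,\RR)$ which is $-1$ on $\Lambda^3V$ and the identity on the other components does not preserve $H^4(X)$.
\end{prop}
\begin{proof}
Let $X^\circ=X\setminus\bigcup Q_s$. The $Q_s$ have complex codimension three and no odd cohomology. Hence $H^4(X,\ZZ)=H^4(X^\circ,\ZZ)$, and $H^8(X,\ZZ)\to H^8(X^\circ,\ZZ)$ is surjective. Pulling back to the $\PP^1$-bundle $D\cap X^\circ$ and pushing forward defines
$$\lambda\colon H^k(\Sigma^\circ,\ZZ)\to H^{k+2}(X^\circ,\ZZ).$$
For $k=2,6$ we identify $H^k(\Sigma^\circ,\RR)$ with $H^k(B,\RR)$ by pull-back. If $T\subset B$ is an oriented real subtorus of codimension $k$, then $(T\setminus B[2])/\pm1$ is a closed oriented submanifold of $\Sigma^\circ$. So $[T]$ is an integral class on $\Sigma^\circ$.

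In particular $u:=\lambda(x_1y_1)$ lies in $H^4(X)$. We compute its components. It is $G$-invariant, so it has no component in $E$. By Lemma \ref{lem:theta}, $\lambda(2\fp)=[D]\zeta$, that is, $\lambda(\fp)=\epsilon\zeta$. The class $x_1y_1-\fp/4$ lies in the adjoint representation of $SL_4(\ZZ)$, which is irreducible of dimension $15$.

The map $\lambda$ is defined in locally trivial families. By Proposition \ref{prop:mg}, its composition with the projection to $\Sym^2H^2(X,\RR)$ is therefore $SL_4(\ZZ)$-equivariant. The irreducible summands of $\Sym^2(\Lambda^2\RR^4\oplus\RR^2)$ have dimensions $20$, $6$ and $1$, so this composition kills $x_1y_1-\fp/4$. Thus $u\in\frac14\epsilon\zeta+\Lambda^3V$, and
$$u+\tau u=\tfrac12\epsilon\zeta.$$

It remains to show that $\frac12\epsilon\zeta$ is not integral. Let $T$ be the coordinate two-torus of $x_1,y_1$, oriented so that $\int_T\fp=1$. Let $v\in H^8(X,\ZZ)$ be a lift of $\lambda([T])$. A general translate of $T$ embeds in $\Sigma^\circ$ as a compact surface of class $2[T]$. Let $v'\in H^8(X,\ZZ)$ be the class of the $\PP^1$-bundle over this surface. Then $\epsilon\zeta\cdot v'=-\int_T2\fp=-2$.

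The real class $2v-v'$ vanishes on $X^\circ$. So it is pushed forward from the quadrics, on which $\zeta$ is zero. Hence $\epsilon\zeta\cdot v=-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:torelli} and \ref{thm:mon}]
Let $\gamma\in N$. By Proposition \ref{prop:E}, after multiplying by an element of $G$ we may assume that $\gamma$ is trivial on $E$, hence on $V^{\oplus135}$. By Proposition \ref{prop:W}, $\gamma$ is $1$ or $\tau$, and Proposition \ref{prop:tau} excludes $\tau$. So $\Aut_0(X)\to N$ is surjective. It is injective by Lemma \ref{lem:Q}, and Lemma \ref{lem:reduction} concludes the proof.
\end{proof}

\begin{oss}\label{oss:sharp}
The hypotheses are needed. The spaces $E$ and $W$ are defined over $\QQ$. Multiplication by $H^2$ kills $W$. By Poincar\'e duality so does multiplication by $H^4$, and $W$ is orthogonal to all products of classes of degrees $2$ and $4$. So every rational isometry of $W$, extended by the identity, is an automorphism of the ring $H^*(X,\QQ)$.

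A congruence subgroup of $GL(W\cap H^6(X))$ acts on $H^*(X)$ and commutes with multiplication by $H^2$. A congruence subgroup of $GL(E\cap H^4(X))$, acting on $H^4$ and dually on $H^8$, preserves $H^*(X)$ and the intersection form. These three groups are infinite, trivial on $H^2$, and preserve the Hodge structure.
\end{oss}

\section{O'Grady's tenfolds and generalized Kummer manifolds}\label{sec:other}

For $OG10$ type there is only a sign to exclude.

\begin{thm}\label{thm:og10}
Theorems \ref{thm:torelli} and \ref{thm:mon} hold for manifolds of $OG10$ type.
\end{thm}
\begin{proof}
By Theorem \ref{thm:llv}, an element of $N$ acts on $V_{(2,2)}$ by a sign. If $-1$ occurs, then twice the $\mathsf S$-component of every integral class is integral. By Lemma \ref{lem:reduction}, it suffices to contradict this for one manifold.

Let $X\to M$ be O'Grady's resolution of the moduli space with Mukai vector $(2,0,-2)$ on a projective K3 surface $S$, see \cite{OG10}. The class $\delta$ of the exceptional divisor satisfies $(\delta,\delta)=-6$. Its orthogonal complement is pulled back from $M$ and contains $H^2(S)$ isometrically \cite{Rap08}. Let $\Omega\cong S^{[2]}$ be the locus of the sheaves $I\oplus I$. Its inverse image in $X$ is a bundle of smooth quadric threefolds, with the transversal local model recalled in Setting \ref{set}, see \cite{LS}. Let $u\in H^6(X)$ be the class of this inverse image, and $u_0$ its component in $\mathsf S$.

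Consider the polynomial $u\cdot z^7=u_0\cdot z^7$ in $z$. It is divisible by $(z,z)^2$, by \eqref{eq:fujiki}. It is divisible by $(\delta,z)^3$, because $\dim\Omega=4$. So it equals $\kappa(\delta,z)^3(z,z)^2$ for some constant $\kappa$.

An ample class $y\in H^2(S)$ restricts to $2y$ on $\Omega$, and $\int_{S^{[2]}}(2y)^4=48(y,y)^2$. On a quadric fibre $Q$, the class $\delta$ is $-2$ times the hyperplane class, so $\delta^3\cdot[Q]=-16$. Comparing the coefficients of $t^3$ for $z=y+t\delta$ gives $-216\kappa=35\cdot48\cdot(-16)$. Thus $\kappa=1120/9$. By \eqref{eq:fujiki},
$$\delta^3\cdot z^7=630(\delta,z)^3(z,z)^2-1890(\delta,z)(z,z)^3,\qquad\delta\fq\cdot z^7=3360(\delta,z)(z,z)^3.$$
Therefore $u_0=\frac{16}{81}\delta^3+\frac19\delta\fq$.

A class $z$ restricts on $Q$ to $\frac13(z,\delta)$ times the hyperplane class. So $\fq$ restricts to $-\frac23$ times its square, and $\delta\fq\cdot[Q]=8/3$. Hence $2u_0\cdot[Q]=-464/81$, and $2u_0$ is not integral.
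\end{proof}

For generalized Kummer type both theorems fail, and in general by more than a sign. The construction uses Galois symmetry, in the manner of Sullivan \cite{Sul}.

\begin{prop}\label{prop:kummer}
Let $X$ be of generalized Kummer type, of dimension $2n\geq4$. The group $(\ZZ/(n+1))^\times$ acts on $H^*(X)$ by graded ring automorphisms $\psi_r$ which are trivial on $H^2(X)$. For $r\neq1$, $\psi_r$ is not induced by an automorphism of $X$.
\end{prop}
\begin{proof}
By \cite[Theorem 2.1]{HT} the statement is invariant under deformation. We take $X=K_n(A)$, where $A=C\times C$ and $C$ is an elliptic curve over $k=\QQ(j)$ with transcendental invariant $j$. For a partition $\mu$ of $n+1$ with $\ell$ parts, let $A_\mu=\{a\in A^\ell:\sum\mu_ia_i=0\}$. Its group of components is $A[\gcd\mu]$. By \cite{dCM}, the incidence correspondences, which are defined over $k$, give
$$H^i(X,\QQ)\cong\bigoplus_\mu H^{i-2(n+1-\ell)}(A_\mu,\QQ)^{\Aut(\mu)}.$$
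Let $\psi_r$ act on $H^*(A_\mu,\QQ)=H^*(A_\mu^0,\QQ)\otimes H^0(A_\mu,\QQ)$ trivially on the first factor, and on the second by permuting the components through multiplication by $r$.

Lift $r$ to $\tilde r\in\widehat\ZZ^\times$. The Galois group of $k$ acts on the torsion of $C$ through the whole of $GL_2(\widehat\ZZ)$, see \cite[Chapter 6, \S3]{Lang}. So some element acts there as $\tilde r$, and on roots of unity as $\tilde r^2$. It acts on $H^i(X,\QQ_p)$ as $\tilde r_p^{-i}\psi_r$. Hence $\psi_r$ is multiplicative and preserves $H^*(X)\otimes\ZZ_p$ for every prime $p$. Being rational, it preserves $H^*(X)$.

Partitions with $\gcd\mu>1$ contribute only in degrees at least $4$, so $\psi_r$ is trivial on $H^2$ and $H^3$. By \cite{BNS}, $\Aut_0(X)$ consists of the maps induced by $x\mapsto\pm x+a$, with $a\in A[n+1]$. Such a map acts on $H^3(X)\neq0$ by the sign $\pm$. So an automorphism inducing $\psi_r$ is a translation. On the summand $H^0(A[n+1],\QQ)$ of $\mu=(n+1)$, this forces $r=1$.
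\end{proof}

\section{Families and homotopy equivalences}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:families}]
For $t\in T$, Theorem \ref{thm:torelli} gives a unique isomorphism $f_t\colon X_t\to Y_t$ inducing $\Phi_t$. Near $t$, both families are then pulled back from the Kuranishi family of $X_t$. Their period maps agree, since $\Phi$ is flat and preserves $H^{2,0}$. By the Local Torelli theorem, so do their classifying maps. Thus $f_t$ extends to an isomorphism over a connected neighbourhood of $t$. This extension induces $\Phi$, because it does so at $t$. By the uniqueness in Theorem \ref{thm:torelli}, the local isomorphisms agree on every fibre. Hence they glue, and the result is unique.
\end{proof}

The analogue for $R^2$ is false. For $0\neq s\in\Aut_0(X)$, the quotient of $X\times\mathbb C^*\to\mathbb C^*$ by $(s,-1)$ has constant variation of Hodge structure in degree two, but nontrivial monodromy in degree six.

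\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
A homotopy equivalence induces a graded ring isomorphism. Composing with a parallel transport operator and applying Theorem \ref{thm:mon} gives the first statement. Parallel transport preserves the Chern classes. So does $\iota$, since the odd ones are torsion.
\end{proof}

In particular the image of the diffeomorphism group of $X$ in $GL(H^*(X))$ is either $\Mon(X)$ or $\Mon(X)\times\langle\iota\rangle$. We do not know which of the two occurs. By Theorem \ref{thm:og10}, both corollaries also hold for $OG10$ type.

\end{document}
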